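\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\var}{var}
\newcommand{\MON}{\mathbb{MON}}
\newcommand{\SEM}{\mathbb{SEM}}
\newcommand{\bw}[1]{\mathbf{#1}}

\begin{document}

\title[Codistributive varieties of groups]{Codistributive varieties of groups\\ in the lattice of monoid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the varieties of periodic groups that are codistributive elements of the lattice of all monoid varieties. The answer is the same for the lattice of all semigroup varieties. A locally finite group variety is codistributive exactly when each of its finite members has Abelian Sylow subgroups and a derived subgroup of square-free exponent. There are also uncountably many codistributive varieties that are not locally finite. The proofs rest on a sharp description of the periodic groups that can appear in the join of two monoid varieties. For instance, there are two varieties containing no non-Abelian group whose join contains every nilpotent group of class two.
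\end{abstract}

\maketitle

\section{Introduction and summary}
\label{sec intro}

Special elements of the lattice $\SEM$ of all semigroup varieties have been investigated for several decades; see the survey~\cite{Vernikov-15}. The corresponding study of the lattice $\MON$ of all monoid varieties began with Gusev's article~\cite{Gusev-18}, where the neutral and the costandard elements were found. Descriptions of the standard~\cite{Gusev-20}, cancellable~\cite{Gusev-Lee-21}, distributive and lower-modular~\cite{Gusev-22}, and modular~\cite{Gusev-25} elements of $\MON$ have followed.

This article concerns a type of element that has resisted description in both lattices. An element $x$ of a lattice $L$ is \emph{codistributive} if
\[
\forall\,y,z\in L\colon\quad x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z).
\]
By~\cite[Propositions~1.3 and~1.4]{Gusev-18}, all commutative varieties are codistributive in $\MON$, and every other codistributive variety, apart from the variety of all monoids, is completely regular, that is, consists of unions of groups. Within the completely regular case, the obstacle singled out in~\cite{Gusev-18}, and again in~\cite[Section~9]{GLV-22}, is the case of periodic groups. It is regarded there as extremely difficult because of its link with the classification of group varieties whose subvariety lattice is distributive. The same obstacle is noted for $\SEM$ in~\cite{Vernikov-15}. To our knowledge, the only group varieties previously known to be codistributive in either lattice are the Abelian ones~\cite{Vernikov-11}.

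We solve the problem for group varieties in both lattices. If $N$ is an Abelian normal subgroup of a group $G$, then $G/N$ acts on $N$ by conjugation. We write $N\rtimes G/N$ for the resulting split extension. The first main result is the following.

\begin{theorem}
\label{thm criterion}
The following conditions on a variety $\bw V$ of periodic groups are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\bw V$ is a codistributive element of $\MON$;
\item[\textup{(ii)}] $\bw V$ is a codistributive element of $\SEM$;
\item[\textup{(iii)}] for every $G\in\bw V$ and every Abelian normal subgroup $N$ of $G$, the group $G$ lies in the variety generated by $N\rtimes G/N$ and the cyclic subgroups of $G$.
\end{itemize}
\end{theorem}

In view of this theorem, we may speak of \emph{codistributive} group varieties without naming the lattice. For locally finite varieties the criterion becomes entirely explicit.

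\begin{theorem}
\label{thm locfin}
The following conditions on a locally finite group variety $\bw V$ are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\bw V$ is codistributive;
\item[\textup{(ii)}] in every finite group of $\bw V$, the Sylow subgroups are Abelian and the derived subgroup has square-free exponent.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor}
\textup{a)} A finite group generates a codistributive variety if and only if its Sylow subgroups are Abelian and its derived subgroup has square-free exponent.

\textup{b)} All subvarieties of a codistributive group variety are codistributive. In particular, they form a distributive lattice.

\textup{c)} There are uncountably many codistributive group varieties that are not locally finite.
\end{corollary}

Thus $S_3$, $A_4$ and $A_5$ generate codistributive varieties, while the quaternion group and the dihedral group of order $18$ do not. The converse of the last assertion of~b) is false. In fact, codistributivity cannot be recognized from the subvariety lattice at all. For an odd prime $p$, the variety of nilpotent groups of class at most two and exponent $p$ is not codistributive. Its subvariety lattice is a three-element chain, and so are the subvariety lattices of the varieties used in~c).

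Behind these results is the fact that the join of two monoid varieties can contain groups that are not generated by the groups of the two varieties. The third main result measures this effect exactly. An identity is \emph{balanced} if each letter occurs equally often on its two sides.

\begin{theorem}
\label{thm join}
Let $\bw u\approx\bw v$ be a non-trivial balanced identity. Let $\mathcal K$ be the class of groups $G$ having an Abelian normal subgroup $N$ such that $N\rtimes G/N$ satisfies $\bw u\approx\bw v$.
\begin{itemize}
\item[\textup{a)}] If all groups in monoid varieties $\bw Y$ and $\bw Z$ satisfy $\bw u\approx\bw v$, then every periodic group in $\bw Y\vee\bw Z$ belongs to $\mathcal K$.
\item[\textup{b)}] There are monoid varieties $\bw Y_1$ and $\bw Y_2$, each given by one identity, such that all groups in $\bw Y_1$ and in $\bw Y_2$ satisfy $\bw u\approx\bw v$, but $\mathcal K\subseteq\bw Y_1\vee\bw Y_2$.
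\end{itemize}
\end{theorem}

For the identity $xy\approx yx$, the class $\mathcal K$ consists of all nilpotent groups of class at most two.

Our last statement goes beyond groups. A band monoid is \emph{regular} if it satisfies $xyxzx\approx xyzx$.

\begin{proposition}
\label{prop cr}
\textup{a)} If a completely regular variety is codistributive in $\MON$, then so is the variety of all its groups.

\textup{b)} Let $\bw G$ be a variety of periodic groups and $\bw B$ a variety of regular band monoids. Then $\bw G\vee\bw B$ is codistributive in $\MON$ if and only if $\bw G$ is.
\end{proposition}

We do not know whether $\MON$ has any further completely regular codistributive elements; see Question~\ref{question}.

The closest earlier results that we know concern pseudovarieties. A finite group with a unique minimal normal subgroup generates a join-prime pseudovariety if this subgroup is non-Abelian (Kov\'acs and Newman), or is Abelian and has a complement (Bergman); see~\cite{LRS-19}. Our proof of Theorem~\ref{thm join}a) uses P.~Hall's idea of marginal subgroups~\cite{Hall-40}. In the proof of Theorem~\ref{thm join}b), the use of words with long distinct powers and the treatment of relations in order of size are borrowed from graded small cancellation theory~\cite{Olshanskii-91}. No result of that theory is needed there.

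There are three further sections. Section~\ref{sec prelim} gathers auxiliary facts on groups and words. Section~\ref{sec join} deals with groups in the join of two varieties. The results stated above are deduced in Section~\ref{sec proofs}.

\section{Preliminaries}
\label{sec prelim}

Words are elements of the free monoid $F^1$ and are printed in bold. The length of $\bw w$ is $|\bw w|$. A variety of monoids or semigroups is \emph{proper} if it satisfies a non-trivial identity. A variety of periodic groups has finite exponent, so it is both a monoid variety and a semigroup variety. The variety generated by a group $G$ is denoted by $\var G$.

\begin{lemma}[{\cite[Proposition~1.4]{Gusev-18}, \cite[Theorem~1.2]{Vernikov-11}}]
\label{lem abelian}
Every variety of periodic Abelian groups is codistributive in $\MON$ and in $\SEM$.
\end{lemma}

The next lemma is a standard consequence of the transfer; see~\cite[Sections~7.3 and~7.4]{Gorenstein-80}.

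\begin{lemma}
\label{lem transfer}
If $P$ is an Abelian Sylow subgroup of a finite group $G$, then $P\cap G'=[P,N_G(P)]$ and $P\cap G'\cap Z(G)=1$.
\end{lemma}

We multiply in a split extension by the rule $(\nu,\eta)(\nu',\eta')=(\nu\cdot{}^\eta\nu',\eta\eta')$.

\begin{lemma}
\label{lem split}
Let $N$ be an Abelian normal subgroup of a group $G$.
\begin{itemize}
\item[\textup{a)}] If a normal subgroup $L$ of $G$ centralizes $N$, then $N\rtimes G/L\in\var G$.
\item[\textup{b)}] For a subgroup $R$ of $G$, the group $(N\cap R)\rtimes R/(N\cap R)$ embeds in $N\rtimes G/N$. For a normal subgroup $L$ of $G$, the group $(NL/L)\rtimes G/NL$ is a homomorphic image of $N\rtimes G/N$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $(\nu,g)\mapsto(\nu g,g)$ embeds $N\rtimes G$ in $G\times G$, and $N\rtimes G/L$ is a quotient of $N\rtimes G$. This gives~a). In~b), take the natural maps.
\end{proof}

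\begin{lemma}
\label{lem two letters}
Every proper variety of monoids or semigroups satisfies a non-trivial identity in the letters $x,y$ whose sides have equal lengths.
\end{lemma}

\begin{proof}
Substitute $xy^i$ for the $i$th letter of a non-trivial identity. We get a non-trivial identity $\bw p\approx\bw q$ in $x,y$. If, say, $|\bw p|<|\bw q|$, choose $c\in\{x,y\}$ different from the letter of $\bw q$ in position $|\bw p|+1$, and take $\bw pc\bw q\approx\bw qc\bw p$.
\end{proof}

We shall think of words as written on intervals of integer positions. The following observation will be used several times.
\begin{itemize}
\item[$(*)$] Let an interval be cut into alternating pieces of two kinds, of length at least $k$ and of length at most $d$, respectively. Then every subinterval of length at least $2k+d$ contains $k$ consecutive positions of one piece of the first kind.
\end{itemize}
Indeed, either the subinterval meets at most one piece of the second kind, or it contains a whole piece of the first kind.

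Fix an integer $h\ge10^5$. For $r\in\{1,2,3,4\}$, put
\[
\bw A_r(\bw a,\bw b)=\prod_{i=0}^{h-1}\bw b\,\bw a^{(r+3)h+i}.
\]
Each of the exponents $4h,\dots,8h-1$ appears exactly once in these four expressions. An \emph{arm of width $\Lambda$} is a word $\bw A_r(\bw a,\bw b)$ written on an interval, where $|\bw a|=|\bw b|=\Lambda\ge1$ and the first letters of $\bw a$ and $\bw b$ differ. Two arms are regarded as equal if they have the same $r$, $\bw a$, $\bw b$ and the same interval. The displayed copies of $\bw b$ are the \emph{marks} of the arm, and the displayed powers of $\bw a$ are its \emph{runs}. The length of the arm lies between $4h^2\Lambda$ and $8h^2\Lambda$. Two arms \emph{agree} on an interval if both cover it and carry the same letters there.

\begin{lemma}
\label{lem arms}
\textup{a)} A subword with period $\pi$ of an arm of width $\Lambda$ has length less than $\pi+30h\Lambda$.

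\textup{b)} If distinct arms of widths $\Lambda'\le\Lambda$ agree on an interval $I$, then $|I|<3\Lambda+300h\Lambda'$.
\end{lemma}

\begin{proof}
We first show that two arms with widths $\Lambda'\le\Lambda\le10\Lambda'$ are equal if they agree on an interval $I$ with $|I|\ge30h\Lambda$. Call the arm of width $\Lambda$ the first one.

By $(*)$, the initial $11\Lambda$ positions of $I$ contain $5\Lambda$ consecutive positions of a run of the first arm. These in turn contain an interval $I_0$ of length $2\Lambda$ within a run of the second arm. The word on $I_0$ has periods $\Lambda$ and $\Lambda'$. By the Fine--Wilf theorem~\cite{Fine-Wilf-65}, it has period $\gcd(\Lambda,\Lambda')$. Extend it to a two-sided infinite word $\omega$ with this period. Then every run of either arm agrees with $\omega$, while every mark differs from $\omega$ at its first position.

Let $t_1<t_2<t_3$ be the first positions of the next three marks of the first arm after $I_0$. These marks exist and lie in $I$, because $(24h+12)\Lambda\le|I|$. The position $t_1$ is the first disagreement with $\omega$ after $I_0$, so a mark of the second arm also begins there. The position $t_1+\Lambda$ lies in the following run in each arm, since $\Lambda'\le\Lambda\le10\Lambda'$. Hence $t_2$, the next disagreement, begins the next mark of the second arm. The same holds for $t_3$. Thus, for the exponents $k$ and $k'$ of the runs following $t_1$,
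\[
(k+1)\Lambda=t_2-t_1=(k'+1)\Lambda',\qquad(k+2)\Lambda=t_3-t_2=(k'+2)\Lambda'.
\]
So $\Lambda=\Lambda'$ and $k=k'$. The exponent $k$ determines $r$ and the place of the mark within the arm. The words $\bw b$ and $\bw a$ can be read at $t_1$ and $t_1+\Lambda$. Therefore the arms are equal.

Applying this to an arm and its translate by $\pi$ gives~a). It also gives~b) when $\Lambda\le10\Lambda'$. Let $\Lambda>10\Lambda'$ and put $k=\Lambda+30h\Lambda'$, so that $k\le4h\Lambda$. If $|I|\ge2k+\Lambda$, then by $(*)$ the second arm has a subword of length $k$ with period $\Lambda$, contrary to~a). So $|I|<3\Lambda+60h\Lambda'$.
\end{proof}

\section{On groups in the join of two varieties}
\label{sec join}

We begin with an upper bound for the periodic groups in a join.

\begin{proposition}
\label{prop upper}
Let $\bw Y$ and $\bw Z$ be proper varieties, both of monoids or both of semigroups, and let $G\in\bw Y\vee\bw Z$ be a periodic group. Then $G$ has an Abelian normal subgroup $N$ such that $N\rtimes G/N$ embeds in $G_1\times G_2$ for some groups $G_1\in\bw Y$ and $G_2\in\bw Z$ lying in $\var G$.
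\end{proposition}

\begin{proof}
Let $\gamma$ be a homomorphism onto $G$ from the free monoid or semigroup over a sufficiently large alphabet. Consider the pairs $(\gamma(\bw p),\gamma(\bw q))$ such that $\bw p\approx\bw q$ holds in $\bw Y$. They form a subsemigroup of the periodic group $G\times G$, hence a subgroup, and it contains the diagonal. So this set is the congruence modulo a normal subgroup $N_Y$ of $G$, and $G/N_Y\in\bw Y$. Define $N_Z$ likewise.

Suppose that $\bw p_1\approx\bw p_2$ and $\bw p_3\approx\bw p_4$ hold in $\bw Y$, while $\bw p_2\approx\bw p_3$ and $\bw p_4\approx\bw p_1$ hold in $\bw Z$. We claim that
\begin{equation}
\label{eq cycle}
\gamma(\bw p_3)^{-1}\gamma(\bw p_2)=\gamma(\bw p_4)^{-1}\gamma(\bw p_1).
\end{equation}
By Lemma~\ref{lem two letters}, $\bw Y$ satisfies an identity $\bw cx\bw s\approx\bw cy\bw t$ in $x,y$ with $|\bw s|=|\bw t|$. Let $\xi$ be the substitution $x\mapsto\bw p_1$, $y\mapsto\bw p_3$. For each $i$, replace the pair of $i$th letters of $\bw s$ and $\bw t$ by the rule
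\begin{align*}
(x,x)&\mapsto(\bw p_1,\bw p_1),&(x,y)&\mapsto(\bw p_2,\bw p_3),\\
(y,x)&\mapsto(\bw p_3,\bw p_2),&(y,y)&\mapsto(\bw p_3,\bw p_3).
\end{align*}
We obtain words $\bw s'$ and $\bw t'$ that are equal in $\bw Z$, and that are equal in $\bw Y$ to $\xi(\bw s)$ and $\xi(\bw t)$, respectively. Consequently the identities
\[
\xi(\bw c)\bw p_2\bw s'\approx\xi(\bw c)\bw p_3\bw t',\qquad\xi(\bw c)\bw p_1\bw s'\approx\xi(\bw c)\bw p_4\bw t'
\]
hold in $\bw Y$ and in $\bw Z$, and so in $G$. Both sides of~\eqref{eq cycle} therefore equal $\gamma(\bw t')\gamma(\bw s')^{-1}$.

Let $\bw P\approx\bw Q$ be an identity of $\bw Z$ in $k$ letters. For a tuple $g=(g_1,\dots,g_k)$ over $G$, put $\delta(g)=\bw Q(g)^{-1}\bw P(g)$. Suppose that $g_i\equiv g_i'\pmod{N_Y}$ for all $i$. Choose words $\bw w_i$ and $\bw w_i'$ that are equal in $\bw Y$ and have values $g_i$ and $g_i'$. Applying~\eqref{eq cycle} to the words $\bw P(\bw w)$, $\bw P(\bw w')$, $\bw Q(\bw w')$, $\bw Q(\bw w)$, we get
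\begin{equation}
\label{eq marginal}
\delta(g)=\delta(g').
\end{equation}

Every element of $N_Z$ is a value of some such $\delta$. Conjugation by an element of $N_Y$ does not change the arguments modulo $N_Y$. By~\eqref{eq marginal}, $N_Y$ centralizes $N_Z$. So $N=N_Y\cap N_Z$ is Abelian, and the group $G_2=N\rtimes G/N_Z$ is defined. It lies in $\var G$ by Lemma~\ref{lem split}a).

Evaluate $\bw P$ and $\bw Q$ at elements $(\nu_i,g_iN_Z)$ of $G_2$, and let $\alpha$ and $\beta$ be the first coordinates of the results. In $G$ we have
\[
\bw P(\nu_1g_1,\dots,\nu_kg_k)=\alpha\bw P(g),\qquad\bw Q(\nu_1g_1,\dots,\nu_kg_k)=\beta\bw Q(g).
\]
Hence $\alpha=\beta$ by~\eqref{eq marginal}. The second coordinates agree because $G/N_Z\in\bw Z$. Thus $G_2\in\bw Z$. Put $G_1=G/N_Y$. The required embedding is $(\nu,gN)\mapsto(gN_Y,(\nu,gN_Z))$.
\end{proof}

The rest of the section shows that this bound is attained. Fix a non-trivial balanced identity $\bw u\approx\bw v$ in the letters $x_1,\dots,x_m$. Put
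\[
\lambda=|\bw u|,\qquad K=10^5,\qquad h=10^5\lambda,
\]
and use this $h$ in the definition of the words $\bw A_r$. With a new letter $x_0$, define
\begin{gather*}
\bw z=x_0x_1\cdots x_m,\qquad\bw y_i=\bw z^Kx_i\bw z^K\quad(1\le i\le m),\\
\bw e=\bw u(\bw y_1,\dots,\bw y_m),\qquad\bw f=\bw v(\bw y_1,\dots,\bw y_m).
\end{gather*}
For $\tau\in\{1,2\}$, let $\bw Y_\tau$ be the monoid variety given by $\bw U_\tau\approx\bw V_\tau$, where
\begin{align*}
\bw U_\tau&=\bw e\,\bw A_\tau(\bw e,\bw f)\,\bw e\,\bw A_{\tau+2}(\bw e,\bw f)\,\bw e^2,\\
\bw V_\tau&=\bw e\,\bw A_\tau(\bw e,\bw f)\,\bw f\,\bw A_{\tau+2}(\bw e,\bw f)\,\bw e^2.
\end{align*}

\begin{lemma}
\label{lem cr members}
Every completely regular monoid in $\bw Y_\tau$ satisfies $\bw e\approx\bw f$. Every group satisfying $\bw e\approx\bw f$ satisfies $\bw u\approx\bw v$.
\end{lemma}

\begin{proof}
A completely regular monoid is a semilattice of completely simple semigroups. The values of $\bw y_i$ and $\bw z$ lie in the same component, and $\bw y_i$ begins and ends with $\bw z$. So the values of all $\bw y_i$ lie in the maximal subgroup containing the value of $\bw z$. Cancellation in this subgroup gives $\bw e\approx\bw f$. For the second assertion, substitute $(x_1\cdots x_m)^{-1}$ for $x_0$.
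\end{proof}

\begin{proposition}
\label{prop lower}
Let $N$ be an Abelian normal subgroup of a group $G$. If $N\rtimes G/N$ satisfies $\bw u\approx\bw v$, then $G\in\bw Y_1\vee\bw Y_2$.
\end{proposition}

Fix such $G$ and $N$ and a homomorphism $\gamma\colon F^1\to G$. Let $\bar\gamma$ be the induced homomorphism to $G/N$. We shall write $\gamma(\bw p)$ as a product of three factors. The first will be invariant under the identities of $\bw Y_2$, the second under those of $\bw Y_1$, and the third under both.

For $j\ge0$, a \emph{$j$-pattern of type $\tau$} in a word is an occurrence of
\[
\bw A_\tau(\bw a,\bw b)\,\bw c\,\bw A_{\tau+2}(\bw a,\bw b),\qquad\bw c\in\{\bw a,\bw b\},
\]
in which the two outer factors are arms of a width $\Lambda'$ with $2^j\le\Lambda'<2^{j+1}$. The factor $\bw c$ is the \emph{core} of the pattern. The pattern is \emph{active} if $\bw c=\bw a$ and $\bar\gamma(\bw a)=\bar\gamma(\bw b)$. In a given word, a pattern is determined by either of its arms.

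Put $w_j=2^jh^2$. Each arm of a $j$-pattern has length at least $4w_j$, the whole pattern has length less than $40w_j$, and
\begin{equation}
\label{eq sizes}
30h\Lambda'<\frac{60w_j}h<\frac{w_j}{1000},\qquad3\Lambda'+300h\Lambda'<\frac{w_j}{100}.
\end{equation}
Distinct $j$-patterns in one word have disjoint cores. Otherwise their left arms would agree on more than $3w_j$ positions, contrary to Lemma~\ref{lem arms}b) and~\eqref{eq sizes}.

Given a word $\bw p$, put $\bw p_{-1}=\bw p$. At \emph{stage} $j\ge0$, obtain $\bw p_j$ from $\bw p_{j-1}$ by replacing simultaneously the core $\bw a$ of every active $j$-pattern by its word $\bw b$. All these words have the same length, so they stabilize at a word $\bw p^*$.

Give a position $t$ the \emph{label} $\nu_{j,\tau}(t)=\gamma(\bw a)\gamma(\bw b)^{-1}\in N$ if the core of an active $j$-pattern of type $\tau$ in $\bw p_{j-1}$ begins at $t$. Otherwise put $\nu_{j,\tau}(t)=1$. Let $c_{j,\tau}(\bw p)\in N$ be the first coordinate of the product
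\begin{equation}
\label{eq product}
\prod_t\bigl(\nu_{j,\tau}(t),\,\bar\gamma(\bw p_{j-1}[t])\bigr)\in N\rtimes G/N,
\end{equation}
where $\bw p_{j-1}[t]$ is the letter in position $t$ and the factors are taken from left to right. In other words, $c_{j,\tau}(\bw p)$ is the product of the labels, each conjugated by the value of the prefix of $\bw p_{j-1}$ preceding it. Performing the replacements of stage $j$ from right to left, we see that $\gamma(\bw p_{j-1})=c_{j,1}(\bw p)c_{j,2}(\bw p)\gamma(\bw p_j)$. Since $N$ is Abelian,
\begin{equation}
\label{eq decomposition}
\gamma(\bw p)=\Bigl(\prod_jc_{j,1}(\bw p)\Bigr)\Bigl(\prod_jc_{j,2}(\bw p)\Bigr)\gamma(\bw p^*).
\end{equation}

The procedure is \emph{local} in the following sense. The letters $\bw p_{j-1}[t]$ and $\bw p_j[t]$ and the labels $\nu_{j,\tau}(t)$ are determined, by a translation-invariant rule, by the part of $\bw p$ within distance $80w_j$ of $t$. This holds because $40(w_0+\dots+w_j)<80w_j$.

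\begin{lemma}
\label{lem step}
Let $\bw p=\bw p'\varphi(\bw U_\tau)\bw p''$ and $\bw q=\bw p'\varphi(\bw V_\tau)\bw p''$, where $\varphi$ is an endomorphism of $F^1$. Then $\bw p^*=\bw q^*$, and $c_{j,3-\tau}(\bw p)=c_{j,3-\tau}(\bw q)$ for all $j$.
\end{lemma}

\begin{proof}
Put $\bw s=\varphi(\bw z)$ and $\ell=|\bw s|$. If $\ell=0$ then $\bw p=\bw q$, so let $\ell\ge1$. As $\bw u\approx\bw v$ is balanced, $\varphi(\bw e)$ and $\varphi(\bw f)$ have the same length $\Lambda$, and
\begin{equation}
\label{eq Lambda}
2K\ell\le\Lambda\le3\lambda K\ell.
\end{equation}
The words $\varphi(\bw U_\tau)$ and $\varphi(\bw V_\tau)$ are products of \emph{slots}, that is, copies of $\varphi(\bw e)$ and $\varphi(\bw f)$. They differ only in one slot, which we call \emph{central}. Each slot is a product of \emph{blocks} $\bw s^K\varphi(x_i)\bw s^K$, and we call $i$ the \emph{index} of the block. All blocks of $\varphi(\bw U_\tau)$ or $\varphi(\bw V_\tau)$ except the first and the last are called \emph{inner}. An inner block is preceded and followed by $\bw s^K$.

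Let $j_1$ be the greatest $j\ge0$ with $80w_j\le K\ell$, and put $j_1=-1$ if there is no such $j$.

\smallskip
\emph{Step 1: the stages $j\le j_1$.} By locality, the letters and labels produced at these stages on an inner block depend only on its index. They are the same for $\bw p$ and for $\bw q$. Outside the central slot, the letters and labels for $\bw p$ and $\bw q$ coincide, because $\varphi(\bw e)$ and $\varphi(\bw f)$ both begin and end with $\bw s^K$.

Fix such a stage and a type. The part of the product~\eqref{eq product} over an inner block of index $i$ is then an element $\beta_i\in N\rtimes G/N$ depending only on $i$. The central slot contributes $\bw u(\beta_1,\dots,\beta_m)$ for $\bw p$ and $\bw v(\beta_1,\dots,\beta_m)$ for $\bw q$. These elements are equal by hypothesis. Hence $c_{j,3-\tau}(\bw p)=c_{j,3-\tau}(\bw q)$ for $j\le j_1$.

Let $\bw r_i$ be the word carried by an inner block of index $i$ after stage $j_1$. A slot made of inner blocks now carries $\bar{\bw e}=\bw u(\bw r_1,\dots,\bw r_m)$ or $\bar{\bw f}=\bw v(\bw r_1,\dots,\bw r_m)$. If $\bar{\bw e}=\bar{\bw f}$, then $\bw p_{j_1}=\bw q_{j_1}$ and the lemma follows.

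Otherwise write $\bar{\bw e}=\bw d\bw a_0$ and $\bar{\bw f}=\bw d\bw b_0$, where $\bw a_0$ and $\bw b_0$ begin with different letters. Put $\bw a=\bw a_0\bw d$ and $\bw b=\bw b_0\bw d$. The group $G/N$ satisfies $\bw u\approx\bw v$, so $\bar\gamma(\bw a)=\bar\gamma(\bw b)$. Discard the first slot and the last two slots, and shift the boundaries of the others by $|\bw d|$ to the right. We see that, on one and the same interval $\Omega$ contained in the union of the inner blocks, $\bw p_{j_1}$ and $\bw q_{j_1}$ carry the words
\[
\bw A_\tau(\bw a,\bw b)\,\bw a\,\bw A_{\tau+2}(\bw a,\bw b)\quad\text{and}\quad\bw A_\tau(\bw a,\bw b)\,\bw b\,\bw A_{\tau+2}(\bw a,\bw b),
\]
respectively. We denote either of these patterns by $\Pi$. The words $\bw p_{j_1}$ and $\bw q_{j_1}$ coincide outside the core of $\Pi$. Define $J$ by $2^J\le\Lambda<2^{J+1}$. Then $\Pi$ is a $J$-pattern, active in $\bw p_{j_1}$ but not in $\bw q_{j_1}$. By~\eqref{eq Lambda}, $J>j_1$.

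\smallskip
\emph{Step 2: periodicity after stage $j_1$.} In $\bw p$, the word $\bw s^{2K}$ stands between the middle factors $\varphi(x_i)$ of any two consecutive blocks. Remove $80\ell$ positions from each end of every such copy of $\bw s^{2K}$, and call the remaining intervals \emph{stretches}. Each stretch has length at least $K\ell$. Consecutive stretches are separated by at most $161\ell$ positions. The stretches and the separating intervals together cover $\Omega$.

We claim that $\bw p_j$ has period $\ell$ on each stretch for all $j\le j_1$. This is clear for $j=-1$, and it follows from locality if $w_j\le\ell$. Let $w_j>\ell$, and assume the claim for $j-1$. A stretch has length at least $80w_j$. If the core of a $j$-pattern of $\bw p_{j-1}$ met it, then one of the arms of that pattern would have at least $4w_j$ positions in the stretch. But Lemma~\ref{lem arms}a) and~\eqref{eq sizes} allow fewer than $\ell+w_j/1000<2w_j$ such positions. So stage $j$ does not change the stretch, and the claim follows. The same argument applies to $\bw q$ and its stretches.

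\smallskip
\emph{Step 3: the stages $j_1<j\le J$.} We prove by induction the following statement for each such $j$. On $\Omega$, the words $\bw p_{j-1}$ and $\bw q_{j-1}$ coincide with $\bw p_{j_1}$ and $\bw q_{j_1}$, respectively; outside the core of $\Pi$, they coincide with each other. This is true for $j=j_1+1$. Assume it for $j$, and note that $\ell<80w_j/K$.

We first show that \emph{an arm of a $j$-pattern of $\bw p_{j-1}$ or $\bw q_{j-1}$ with at least $w_j$ positions in $\Omega$ is an arm of $\Pi$}. Let $\Lambda'$ be the width of such an arm.

Suppose that $w_j\le100\Lambda$, and put $k=\ell+30h\Lambda'$. By~\eqref{eq sizes} and~\eqref{eq Lambda},
\[
k<\ell+\frac{6000\Lambda}h<K\ell,\qquad2k+161\ell<163\ell+\frac{w_j}{500}<w_j.
\]
By $(*)$, the arm contains $k$ consecutive positions of a stretch. By Step~2, it has a subword of length $k$ with period $\ell$. This contradicts Lemma~\ref{lem arms}a).

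Therefore $w_j>100\Lambda$. The arm then agrees with one of the arms of $\Pi$ on at least $(w_j-\Lambda)/2>w_j/3$ positions. On the other hand, by Lemma~\ref{lem arms}b) and~\eqref{eq sizes}, distinct arms of widths $\Lambda$ and $\Lambda'$ agree on fewer than
\[
3\Lambda+3\Lambda'+300h\Lambda'<\frac{w_j}{25}
\]
positions. So the two arms are equal, as required.

Now let $\Pi'\ne\Pi$ be a $j$-pattern of $\bw p_{j-1}$ or $\bw q_{j-1}$. Neither of its arms is an arm of $\Pi$, so each has fewer than $w_j$ positions in $\Omega$. Since $|\Omega|\ge8w_J\ge8w_j$, the core of $\Pi'$ cannot meet $\Omega$. Thus $\Pi'$ enters $\Omega$, if at all, from one end and by fewer than $w_j$ positions. In particular, it misses the core of $\Pi$.

It follows that, apart from $\Pi$, the words $\bw p_{j-1}$ and $\bw q_{j-1}$ have the same $j$-patterns, and all their cores lie outside $\Omega$. The prefixes preceding any such core in the two words have the same image under $\bar\gamma$, because $\bar\gamma(\bw a)=\bar\gamma(\bw b)$. As $\Pi$ has type $\tau$, we get $c_{j,3-\tau}(\bw p)=c_{j,3-\tau}(\bw q)$. If $j<J$, then $\Pi$ is not a $j$-pattern, and the induction continues. If $j=J$, then the core of $\Pi$ in $\bw p_{J-1}$ is replaced by $\bw b$, whence $\bw p_J=\bw q_J$. All later stages are then identical for $\bw p$ and $\bw q$.
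\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop lower}]
Let $\bw p\approx\bw q$ hold in $\bw Y_1$ and in $\bw Y_2$. Apply Lemma~\ref{lem step} along a deduction of this identity from $\bw U_1\approx\bw V_1$. We obtain $\bw p^*=\bw q^*$ and $c_{j,2}(\bw p)=c_{j,2}(\bw q)$ for all $j$. A deduction from $\bw U_2\approx\bw V_2$ gives $c_{j,1}(\bw p)=c_{j,1}(\bw q)$ for all $j$. By~\eqref{eq decomposition}, $\gamma(\bw p)=\gamma(\bw q)$. Since $\gamma$ was arbitrary, $G$ satisfies $\bw p\approx\bw q$.
\end{proof}

\section{Proofs of the main results}
\label{sec proofs}

\begin{proof}[Proof of Theorem~\ref{thm join}]
A non-trivial monoid identity fails in a free group, so the varieties in~a) are proper. Thus~a) follows from Proposition~\ref{prop upper}. Part~b) follows from Lemma~\ref{lem cr members} and Proposition~\ref{prop lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm criterion}]
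(iii)~$\Rightarrow$~(i) and (iii)~$\Rightarrow$~(ii). Let $\bw Y$ and $\bw Z$ be elements of the lattice in question. Put $\bw W=(\bw V\wedge\bw Y)\vee(\bw V\wedge\bw Z)$ and take $G\in\bw V\wedge(\bw Y\vee\bw Z)$. We must show that $G\in\bw W$. If $\bw Y$ or $\bw Z$ is not proper, then $\bw W=\bw V$. Otherwise Proposition~\ref{prop upper} gives an Abelian normal subgroup $N$ of $G$ with $N\rtimes G/N\in\bw W$. For a cyclic subgroup $C$ of $G$, Lemma~\ref{lem abelian} gives
\[
\var C=(\var C\wedge\bw Y)\vee(\var C\wedge\bw Z)\subseteq\bw W.
\]
So $G\in\bw W$ by~(iii).

(i)~$\Rightarrow$~(iii) and (ii)~$\Rightarrow$~(iii). Suppose that $G$ and $N$ violate~(iii), and let $n$ be the exponent of $G$. Some group law holds in $N\rtimes G/N$ and in all cyclic subgroups of $G$, but fails in $G$. All these groups lie in $\var G$ by Lemma~\ref{lem split}a). Replacing each $x^{-1}$ by $x^{n-1}$, we may therefore write the law as $\bw u\approx1$ with $\bw u\in F^1$.

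Let $x_1,\dots,x_m$ be the letters of $\bw u$, and let $x_i$ occur $k_i$ times. Since the law holds in the cyclic subgroups of $G$, each $k_i$ is divisible by $n$. Put $\bw v=x_1^{k_1}\cdots x_m^{k_m}$. The identity $\bw u\approx\bw v$ is balanced, holds in $N\rtimes G/N$ and fails in $G$.

Form the corresponding varieties $\bw Y_1$ and $\bw Y_2$. By Proposition~\ref{prop lower}, $G\in\bw V\wedge(\bw Y_1\vee\bw Y_2)$. By Lemma~\ref{lem cr members}, $(\bw V\wedge\bw Y_1)\vee(\bw V\wedge\bw Y_2)$ satisfies $\bw u\approx\bw v$ and so does not contain $G$. Thus~(i) fails. The semigroup varieties given by $\bw U_\tau\approx\bw V_\tau$ contain all members of $\bw Y_\tau$ and contain the same groups as $\bw Y_\tau$. The same argument applied to them shows that~(ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm locfin}]
(i)~$\Rightarrow$~(ii). We use condition~(iii) of Theorem~\ref{thm criterion}. A non-Abelian finite $p$-group has a quotient $G$ of nilpotency class exactly two. For $N=G'$, the group $N\rtimes G/N$ is Abelian, so the condition fails for $G$. Hence all finite groups in $\bw V$ have Abelian Sylow subgroups.

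Suppose that $G\in\bw V$ is finite and $G'$ has an element of order $p^2$ for a prime $p$. Let $P$ be a Sylow $p$-subgroup of $G$. Then $P\cap G'$ is a Sylow $p$-subgroup of $G'$. By Lemma~\ref{lem transfer}, there is $g\in N_G(P)$ such that the subgroup $[P,g]=\{[a,g]\mid a\in P\}$ has exponent $p^k$ with $k\ge2$. Put $R=P\langle g\rangle$, so that $R'=[P,g]$. Let $N$ be the subgroup of $p^{k-1}$th powers in $R'$.

The derived subgroup of $N\rtimes R/N$ is contained in $N\times R'/N$, which has exponent $p^{k-1}$. So the law $[x,y]^{p^{k-1}}\approx1$ holds in $N\rtimes R/N$ and in all cyclic groups. It fails in $R$, a contradiction.

(ii)~$\Rightarrow$~(i). Let $G\in\bw V$, and let $N_0$ be an Abelian normal subgroup of $G$. Let $\bw W$ be the variety generated by $N_0\rtimes G/N_0$ and the cyclic subgroups of $G$. Suppose that $G\notin\bw W$.

Consider the groups $R\in\bw V$ whose cyclic subgroups lie in $\bw W$ and which have an Abelian normal subgroup $N$ with $N\rtimes R/N\in\bw W$. This class contains $G$. By Lemma~\ref{lem split}b), it is closed under subgroups and quotients. By local finiteness, it has a finite member outside $\bw W$. Choose such a member $R$ of least order, together with its subgroup $N$.

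All proper quotients of $R$ lie in $\bw W$, so $R$ has a unique minimal normal subgroup $M$. Since $R\notin\bw W$, we have $N\ne1$. Thus $M\subseteq N$, and $M$ is an elementary Abelian $p$-group for some prime $p$.

Let $P$ be a Sylow $p$-subgroup of $R$ and put $C=C_R(M)$. Then $C$ is normal in $R$ and contains $P$ and $N$. Lemma~\ref{lem transfer}, applied to $C$, gives $M\cap C'=1$. Hence $C'=1$. The Sylow subgroups of the Abelian group $C$ are normal in $R$, so $C=P$.

By the Schur--Zassenhaus theorem, $P$ has a complement $L$ in $R$. Since the action of $L$ on $P$ is coprime, $P=C_P(L)\times[P,L]$. Both factors are normal in $R$, so one of them is trivial.

If $[P,L]=1$, then $L\subseteq C=P$, and $R=P$ is Abelian. Having a unique minimal subgroup, $R$ is cyclic and lies in $\bw W$, a contradiction. Therefore $P=[P,L]\subseteq R'$, and $P$ has exponent $p$ by~(ii). Maschke's theorem now gives $P=M$. Since $M\subseteq N\subseteq C=P$, we have $N=P$. So $R\cong N\rtimes R/N\in\bw W$, again a contradiction. Thus condition~(iii) of Theorem~\ref{thm criterion} holds.
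\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
a) For finite $G$, the variety $\var G$ is locally finite, and its finite members are quotients of subgroups of finite direct powers of $G$. These operations preserve the two properties in Theorem~\ref{thm locfin}(ii).

b) Condition~(iii) of Theorem~\ref{thm criterion} is inherited by subvarieties.

c) Let $\bw A_p$ be the variety of Abelian groups of exponent dividing $p$. Kozhevnikov proved that, for every sufficiently large prime $p$, there are uncountably many periodic group varieties $\bw V$ that are not locally finite and whose proper subvarieties all lie in $\bw A_p$ (\cite[Theorem~5 and its proof]{Kozhevnikov-12}; see~\cite[Theorem~2.7]{GLV-22}). Let $\bw V$ be one of them, let $G\in\bw V$, and let $N$ be an Abelian normal subgroup of $G$.

If $N\rtimes G/N$ is non-Abelian, then it generates $\bw V$, by Lemma~\ref{lem split}a). Otherwise $G$ is nilpotent, so $\var G$ is locally finite and hence lies in $\bw A_p$. In this case $G$ lies in the variety generated by its cyclic subgroups. Theorem~\ref{thm criterion} applies.
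\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop cr}]
a) Let $\bw V$ be completely regular. Then $\bw V$ is periodic, so its groups form a variety. Suppose that this variety is not codistributive. Choose a group $G\in\bw V$ and an identity $\bw u\approx\bw v$ as in the proof of Theorem~\ref{thm criterion}. Then $G\in\bw V\wedge(\bw Y_1\vee\bw Y_2)$. By Lemma~\ref{lem cr members}, the identity $\bw e\approx\bw f$ holds in $(\bw V\wedge\bw Y_1)\vee(\bw V\wedge\bw Y_2)$ and fails in $G$. So $\bw V$ is not codistributive.

b) Let $\bw{SL}$ be the variety of semilattice monoids. Let $\bw{LRB}$ and $\bw{RRB}$ be the monoid varieties given by $xyx\approx xy$ and $xyx\approx yx$, respectively. Every variety of regular band monoids is the join of some of these three varieties~\cite{Wismath-86}. An identity holds in $\bw{LRB}$ if and only if its sides have the same letters, with the same order of first occurrences. The dual statement holds for $\bw{RRB}$.

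Put $\bw V=\bw G\vee\bw B$, and let $n$ be the exponent of $\bw G$. Suppose that $\bw G$ satisfies $\bw w\approx1$, and let $\bw r$ be the product of the letters of $\bw w$. Then $\bw V$ satisfies $\bw r\bw w\bw r\approx\bw r^2$. So the groups in $\bw V$ are exactly the members of $\bw G$, and necessity follows from~a). The bands in $\bw V$ are regular, because $\bw V$ satisfies $(xyxzx)^n\approx(xyzx)^n$.

The variety $\bw V$ also satisfies $x\approx x^{n+1}$ and $(xy)^n\approx x^ny^n$, so its members are orthodox bands of groups. Every such semigroup is a subdirect product of a band and a semilattice of groups~\cite[Theorem~3.2]{Petrich-73}. A semilattice of groups is a subdirect product of groups and groups with a zero adjoined. A group $H$ with a zero adjoined is a quotient of the product of its submonoids $H$ and $\{0,1\}$. Hence each subvariety of $\bw V$ is generated by its groups and its band monoids.

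Now let $\bw G$ be codistributive, and let $\bw Y$ and $\bw Z$ be monoid varieties. The groups in $\bw V\wedge(\bw Y\vee\bw Z)$ lie in $(\bw G\wedge\bw Y)\vee(\bw G\wedge\bw Z)$. It remains to show that each of $\bw{SL}$, $\bw{LRB}$ and $\bw{RRB}$ is contained in $\bw Y$ or in $\bw Z$ whenever it is contained in $\bw Y\vee\bw Z$. For $\bw{SL}$ this is clear, since a variety omits $\bw{SL}$ exactly when it satisfies $x^k\approx1$ for some $k\ge1$.

Suppose that $\bw Y$ does not contain $\bw{LRB}$. Then it satisfies an identity $\bw p\approx\bw q$ in $x,y$ in which $\bw p$ begins with $x$ and $\bw q$ begins with $y$. Indeed, if $\bw Y$ satisfies $x^k\approx1$, take $x^ky\approx yx^k$. Otherwise, take an identity of $\bw Y$ that fails in $\bw{LRB}$ and delete all letters except two whose first occurrences come in opposite orders. Passing to $\bw p\bw q\approx\bw q\bw p$, we may assume that $|\bw p|=|\bw q|$.

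If $\bw Z$ does not contain $\bw{LRB}$ either, let $\bw P\approx\bw Q$ be such an identity of $\bw Z$. Then $\bw P(\bw p,\bw q)\approx\bw Q(\bw p,\bw q)$ holds in $\bw Y\vee\bw Z$. Its sides begin with different letters, so it fails in $\bw{LRB}$. The argument for $\bw{RRB}$ is dual.
\end{proof}

The identities $\bw U_\tau\approx\bw V_\tau$ hold in every completely regular monoid whose subgroups satisfy $\bw u\approx\bw v$. Our construction therefore detects only obstructions that lie inside subgroups, and it leaves the following question open.

\begin{question}
\label{question}
Does every completely regular codistributive element of $\MON$ have the form $\bw G\vee\bw B$, where $\bw G$ is a group variety and $\bw B$ is a variety of regular band monoids?
\end{question}

A positive answer, combined with Theorem~\ref{thm criterion}, Proposition~\ref{prop cr} and the results of~\cite{Gusev-18}, would describe all codistributive elements of $\MON$.

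\begin{thebibliography}{99}

\bibitem{Fine-Wilf-65}
Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer. Math. Soc. \textbf{16}, 109--114 (1965)

\bibitem{Gorenstein-80}
Gorenstein, D.: Finite Groups, 2nd edn. Chelsea, New York (1980)

\bibitem{Gusev-18}
Gusev, S.V.: Special elements of the lattice of monoid varieties. Algebra Universalis \textbf{79}, Article 29 (2018); arXiv:1709.08869

\bibitem{Gusev-20}
Gusev, S.V.: Standard elements of the lattice of monoid varieties. Algebra and Logic \textbf{59}, 415--422 (2021)

\bibitem{Gusev-22}
Gusev, S.V.: Distributive and lower-modular elements of the lattice of monoid varieties. Sibirsk. Mat. Zh. \textbf{63}, 1248--1255 (2022); arXiv:2201.08036

\bibitem{Gusev-25}
Gusev, S.V.: Modular elements in the lattice of monoid varieties. arXiv:2511.06358 (2025)

\bibitem{Gusev-Lee-21}
Gusev, S.V., Lee, E.W.H.: Cancellable elements of the lattice of monoid varieties. Acta Math. Hungar. \textbf{165}, 156--168 (2021)

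\bibitem{GLV-22}
Gusev, S.V., Lee, E.W.H., Vernikov, B.M.: The lattice of varieties of monoids. Japan. J. Math. \textbf{17}, 117--183 (2022)

\bibitem{Hall-40}
Hall, P.: Verbal and marginal subgroups. J. Reine Angew. Math. \textbf{182}, 156--157 (1940)

\bibitem{Kozhevnikov-12}
Kozhevnikov, P.A.: On nonfinitely based varieties of groups of large prime exponent. Comm. Algebra \textbf{40}, 2628--2644 (2012)

\bibitem{LRS-19}
Lee, E.W.H., Rhodes, J., Steinberg, B.: Join irreducible semigroups. Internat. J. Algebra Comput. \textbf{29}, 1249--1310 (2019)

\bibitem{Olshanskii-91}
Ol'shanskii, A.Yu.: Geometry of Defining Relations in Groups. Kluwer, Dordrecht (1991)

\bibitem{Petrich-73}
Petrich, M.: Regular semigroups which are subdirect products of a band and a semilattice of groups. Glasgow Math. J. \textbf{14}, 27--49 (1973)

\bibitem{Vernikov-11}
Vernikov, B.M.: Codistributive elements of the lattice of semigroup varieties. Russian Math. (Iz. VUZ) \textbf{55}, no.~7, 9--16 (2011)

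\bibitem{Vernikov-15}
Vernikov, B.M.: Special elements in lattices of semigroup varieties. Acta Sci. Math. (Szeged) \textbf{81}, 79--109 (2015); extended version: arXiv:1309.0228

\bibitem{Wismath-86}
Wismath, S.L.: The lattices of varieties and pseudovarieties of band monoids. Semigroup Forum \textbf{33}, 187--198 (1986)

\end{thebibliography}

\end{document}
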